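\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\Cstar}{\ensuremath{C^*}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\re}{Re}

\title{A short proof of single generation for graph C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Curda, Gonzales and Wu that every countable directed graph has a singly generated $C^*$-algebra. The generator is explicit, and its verification needs only the defining relations and continuous functional calculus.
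\end{abstract}

\maketitle

\section{Introduction}

In 1967 Kadison asked whether one operator always suffices to generate a von Neumann algebra on a separable Hilbert space (see \cite{Ge03}). A positive answer was recently announced in \cite{OpenAI}. For separable \Cstar-algebras the answer is negative, already for $C(\mathbb{T}^2)$, and Elliott, Li and Niu have shown that it remains negative for simple unital algebras (\cite{ELN-counter}).

Positive results therefore concern particular classes. A separable \Cstar-algebra has a single generator if it is the stabilisation of a unital algebra (\cite{OZ76}), if it is unital and $\mathcal{Z}$-stable (\cite{TW14}), if it is unital and properly infinite (Kirchberg, see \cite[Section~2]{TW14}), or if it is AF (\cite{T21}). Recent additions to this list include simple unital AH algebras with diagonal maps (\cite{LNR}), simple tracially AF algebras (\cite{BCC}), and simple unital algebras with a tracial state and strict comparison (\cite{ELN-comparison}). A graph \Cstar-algebra need not lie in any of these classes, as the Toeplitz algebra shows. Nevertheless, Curda, Gonzales and Wu proved the following.

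\begin{introthm}[\cite{CGW}]\label{thm}
For every countable directed graph $E$, the algebra $\Cstar(E)$ is singly generated, and so is every \Cstar-algebra generated by a Cuntz--Krieger $E$-family.
\end{introthm}

Their proof, which is the only one we know of, is brief when $E$ has no sinks. In general it divides the vertices and edges into three classes according to their distance from the sinks. It then shows that certain spectra are countable, using the Cuntz--Krieger uniqueness theorem and results on composition series. Finally it recovers the sinks and the edges entering them by a double induction, computing a limit of normalised powers of a non-normal element at each step. The purpose of this note is to give a proof that needs none of these steps. Sinks, sources and vertices of infinite degree receive no special treatment, and the only tool is continuous functional calculus.

The idea is easiest to see when $E$ has no loops and no cycles of length two. The vertex projections $p_v$ and the range projections $q_e=s_es_e^*$ form a countable commuting family, so the algebra they generate has a self-adjoint generator $a$. Put $b=\sum_e \epsilon_e(s_e+s_e^*)$ for some summable weights $\epsilon_e>0$. Then
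\[
q_e\,b\,p_{s(e)}=\epsilon_e s_e\,,
\]
because a term $s_f^*$ could survive this compression only if $f$ ran opposite to $e$. Hence $a+ib$ generates $\Cstar(E)$, whether or not there are sinks. In a general graph we keep in $b$ only one direction of travel between any two adjacent vertices. Each omitted edge is a loop, or can be closed up to a cycle by an edge that was kept. The cycles so obtained at $v$ combine into one isometry in the corner $p_v\Cstar(E)p_v$, and a polar decomposition lets us store this isometry in $a$ alongside the projections.

Two of the ingredients are borrowed. Separating the diagonal blocks of a generator by their spectra, and placing further generators off the diagonal, is a standard device; see Olsen and Zame \cite{OZ76} and Nagisa \cite{Nagisa04}, and \cite[Section~3.1]{LNR} for a version with infinitely many blocks. Multiplying a weighted sum of partial isometries by a positive element that encodes the range projections is the method of \cite[Section~3]{CGW} for graphs with no sinks, where the use of such sums is traced back to the proof of Kirchberg's result in \cite{TW14}. What we add is to apply this method at one vertex at a time, and only to cycles of length at most two. This is what removes the difficulty with sinks.

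Section~\ref{sec:prelims} fixes conventions and records the one spectral fact that we use. The generator is defined in Section~\ref{sec:g}, and Theorem~\ref{thm} is proved in Section~\ref{sec:proof}.

\section{Preliminaries and a spectral lemma}
\label{sec:prelims}

A \emph{countable directed graph} $E$ is given by countable sets $E^0$ of vertices and $E^1$ of edges, where each edge $e$ runs from a vertex $s(e)$ to a vertex $r(e)$. A \emph{loop} is an edge with $s(e)=r(e)$. Our convention for directions is that of \cite{Raeburn} and \cite{CGW}.

\begin{defin}[\cite{FLR}]\label{def:graph}
Mutually orthogonal projections $(p_v)_{v\in E^0}$ and partial isometries $(s_e)_{e\in E^1}$ with mutually orthogonal ranges form a \emph{Cuntz--Krieger $E$-family} if
\begin{enumerate}[label=(\roman*)]
\item $s_e^*s_e=p_{s(e)}$ and $s_es_e^*\le p_{r(e)}$ for every edge $e$;
\item $p_v=\sum_{r(e)=v}s_es_e^*$ whenever $r^{-1}(v)$ is finite and non-empty.
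\end{enumerate}
The universal \Cstar-algebra for these relations is denoted by $\Cstar(E)$.
\end{defin}

\begin{notation}
Fix a countable directed graph $E$ and a \Cstar-algebra $A$ generated by a Cuntz--Krieger $E$-family. By numbering the vertices and the edges, we regard each of $E^0$ and $E^1$ as a subset of $\N=\{1,2,\dots\}$. We write $q_e\coloneqq s_es_e^*$. For $x\in A$, we write $\Cstar(x)$ for the smallest \Cstar-subalgebra containing $x$; no unit is adjoined.
\end{notation}

Relation (ii) will not be needed. We use the other relations in the form
\begin{equation}\label{eq:relations}
s_e^*s_f=\delta_{e,f}\,p_{s(e)}\,,\qquad s_e=p_{r(e)}\,s_e\,p_{s(e)}\qquad(e,f\in E^1)\,.
\end{equation}

The following standard lemma will recover both the vertex projections and the range projections from the generator.

\begin{lemma}\label{lemma:spectra}
Let $N\subseteq\N$, let $(P_n)_{n\in N}$ be mutually orthogonal projections in a \Cstar-algebra $B$, and let $h_n\in P_nBP_n$ satisfy $P_n\le h_n\le 5P_n$. Put $h\coloneqq\sum_{n\in N}6^{-n}h_n$. Then $P_m\in\Cstar(h)$ for every $m\in N$.
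\end{lemma}

\begin{proof}
The spectrum of $6^{-n}h_n$ in the unital algebra $P_nBP_n$ lies in $I_n\coloneqq[6^{-n},5\cdot6^{-n}]$. These intervals are pairwise disjoint and accumulate only at $0$. So there is a continuous function $\varphi$ on $\mathbb{R}$ that equals $1$ on $I_m$ and vanishes at $0$ and on every other $I_n$. The element $h$ lies in the $c_0$-direct sum $\bigoplus_n P_nBP_n\subseteq B$, where functional calculus is computed coordinatewise. Hence $P_m=\varphi(h)\in\Cstar(h)$.
\end{proof}

\section{An explicit generator}
\label{sec:g}

We first choose the edges that will be placed off the diagonal, and turn the others into cycles.

\begin{notation}\label{notation:F}
An edge $f$ is \emph{opposite} to an edge $e$ if $s(f)=r(e)$ and $r(f)=s(e)$. In particular, a loop is opposite to itself. Put
\[
F\coloneqq\{e\in E^1 : s(e)<r(e),\text{ or no edge is opposite to }e\}\,.
\]
Then $F$ contains no loop and no pair of opposite edges. If $e\notin F$ is not a loop, then $s(e)>r(e)$ and $e$ has an opposite edge. We fix one and call it $\bar e$. Since $s(\bar e)<r(\bar e)$, we have $\bar e\in F$. For $e\in E^1\setminus F$ define
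\[
t_e\coloneqq
\begin{cases}
s_e&\text{if $e$ is a loop,}\\
s_{\bar e}\,s_e&\text{otherwise.}
\end{cases}
\]
In both cases $t_e\in p_{s(e)}Ap_{s(e)}$. For $v\in E^0$ let $L_v\coloneqq s^{-1}(v)\setminus F$.
\end{notation}

\begin{lemma}\label{lemma:isometry}
For each $v\in E^0$ there are $u_v\in p_vAp_v$ and numbers $\lambda_e>0$, for $e\in L_v$, such that
\[
u_v^*u_v=p_v\qquad\text{and}\qquad t_e^*u_v=\lambda_ep_v\quad\text{for all }e\in L_v\,.
\]
\end{lemma}

\begin{proof}
If $L_v$ is empty, take $u_v\coloneqq p_v$. Otherwise choose summable numbers $\lambda_e>0$ with $\sum_{e\in L_v}\lambda_e^2=1$, and take
\[
u_v\coloneqq\sum_{e\in L_v}\lambda_et_e\,.
\]
It suffices to check that $t_e^*t_f=\delta_{e,f}\,p_v$ for $e,f\in L_v$. For two loops this is \eqref{eq:relations}. If exactly one of the edges, say $e$, is a loop, then $e\neq\bar f$, so $t_e^*t_f=s_e^*s_{\bar f}s_f=0$. If neither is a loop, then
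\[
t_e^*t_f=s_e^*\,(s_{\bar e}^*s_{\bar f})\,s_f=\delta_{\bar e,\bar f}\,s_e^*s_f=\delta_{e,f}\,p_v\,.\qedhere
\]
\end{proof}

For each vertex $v$ put
\begin{equation}\label{eq:d}
d_v\coloneqq p_v+\sum_{r(e)=v}6^{-e}q_e\in p_vAp_v\,,
\end{equation}
so that $p_v\le d_v\le 2p_v$. Our generator is
\begin{equation}\label{eq:g}
g\coloneqq a+ib\,,\quad\text{where}\quad
a\coloneqq\sum_{v\in E^0}6^{-v}(3p_v+u_vd_v)\,,\quad
b\coloneqq\sum_{f\in F}6^{-f}(s_f+s_f^*)\,.
\end{equation}
Every series here is absolutely convergent, and empty sums are zero.

\section{The proof}
\label{sec:proof}

We recover the projections from $g$ first, and then use them to cut out the partial isometries.

\subsection{Projections}

\begin{prop}\label{prop:projections}
The algebra $\Cstar(g)$ contains $b$, as well as $p_v$, $u_v$ and $q_e$ for all $v\in E^0$ and $e\in E^1$.
\end{prop}

\begin{proof}
Since $b$ is self-adjoint,
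\[
\re g=\sum_{v\in E^0}6^{-v}\big(3p_v+\re(u_vd_v)\big)\,.
\]
As $\|u_vd_v\|\le2$, the element in brackets lies between $p_v$ and $5p_v$. So every $p_v$ is in $\Cstar(g)$ by Lemma~\ref{lemma:spectra}.

There are no loops in $F$, so $p_vbp_v=0$ and $p_vgp_v=6^{-v}(3p_v+u_vd_v)$. Hence $\Cstar(g)$ contains every $u_vd_v$, and therefore $a$ and $b$. Because $u_v^*u_v=p_v$, it also contains $|u_vd_v|=d_v$. Since $d_v\ge p_v$, this element is invertible in $p_v\Cstar(g)p_v$, and so $u_v=(u_vd_v)d_v^{-1}\in\Cstar(g)$. Finally, Lemma~\ref{lemma:spectra} applied to $d_v-p_v$ gives $q_e\in\Cstar(g)$ whenever $r(e)=v$.
\end{proof}

\subsection{Partial isometries}

\begin{thm}\label{thm:generator}
With $g$ as in \eqref{eq:g}, we have $\Cstar(g)=A$. In particular, Theorem~\ref{thm} holds.
\end{thm}

\begin{proof}
In view of Proposition~\ref{prop:projections}, it remains to show that $s_e\in\Cstar(g)$ for every edge $e$.

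Suppose first that $e\in F$. For $f\in F$, the relations \eqref{eq:relations} give $q_es_f=\delta_{e,f}\,s_e$ and
\[
q_e\,s_f^*\,p_{s(e)}=q_e\,(p_{r(e)}p_{s(f)})\,s_f^*\,(p_{r(f)}p_{s(e)})=0\,,
\]
since $f$ is not opposite to $e$. Therefore
\[
6^{-e}s_e=q_e\,b\,p_{s(e)}\in\Cstar(g)\,.
\]

Now suppose that $e\notin F$. The element $s_et_e^*$ equals $q_e$ if $e$ is a loop, and equals $q_es_{\bar e}^*$ otherwise. Since $\bar e\in F$ in the latter case, it lies in $\Cstar(g)$ either way. By Lemma~\ref{lemma:isometry},
\[
\lambda_es_e=(s_et_e^*)\,u_{s(e)}\in\Cstar(g)\,.\qedhere
\]
\end{proof}

\begin{remark}
One cannot simply put every edge that is not a loop into $b$. Let $E$ have two vertices $1,2$, an edge $e$ from $1$ to $2$, and an edge $f$ from $2$ to $1$. Then $\Cstar(E)\cong M_2(C(\mathbb{T}))$, with
\[
s_e=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad s_f=\begin{pmatrix}0&z\\0&0\end{pmatrix},
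\]
and the range projections are $p_2$ and $p_1$. Let $b'=\alpha(s_e+s_e^*)+\beta(s_f+s_f^*)$ with $\alpha,\beta>0$. The upper left corner of $\Cstar(p_1,p_2,b')$ is generated by $1$ and $|\alpha+\beta z|^2$, so it does not distinguish $z$ from $\bar z$. Our construction replaces $s_f$ by $t_f=s_es_f=zp_2$. In this example, Notation~\ref{notation:F} is thus the familiar change of generators that identifies the algebra of a cycle with a matrix algebra over $C(\mathbb{T})$.
\end{remark}

\end{document}
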